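\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,times,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lmm}{Lemma}
\newtheorem{pro}{Proposition}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\aut}{{\rm aut}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\const}{{\rm const}}

\begin{document}

\title{Asymptotic Normality for Subgraph Counts in Random Regular Graphs\\ of Every Growing Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1988, Ruci\'nski determined exactly when the number of copies of a fixed graph in a binomial random graph is asymptotically normal. For random $d$-regular graphs on $n$ vertices, central limit theorems have been obtained for small degrees and, in response to a question of McKay, for degrees of order at least $n/\log n$. Even for triangles, these results leave open the range between $\sqrt n$ and $n/\log n$. We treat every fixed graph and all degrees for which $d$ and $n-d$ tend to infinity. We give a necessary and sufficient condition for asymptotic normality and, under this condition, an explicit asymptotic formula for the variance. The proof is by the method of moments.
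\end{abstract}

\section{Introduction}

{\it Random regular graphs} are a standard model for networks in which every node has the same number of links. We write $G_{n,d}$ for a graph chosen uniformly among the simple $d$-regular graphs on $[n]=\{1,\ldots,n\}$, where $d=d(n)$ and $nd$ is even. Each pair of vertices is an edge with probability
\[
p:=\frac{d}{n-1},\qquad\text{and we put}\qquad q:=1-p.
\]

A basic parameter of a random graph is the number $X_H$ of its subgraphs that are isomorphic to a fixed graph $H$. Denote by $v_H$, $e_H$ and $\aut(H)$ the numbers of vertices, edges and automorphisms of $H$, and set
\[
m(H):=\max_{\emptyset\neq F\subseteq H}\frac{e_F}{v_F},\qquad
\mu_H:=\frac{n(n-1)\cdots(n-v_H+1)}{\aut(H)}\,p^{e_H}.
\]
If the edges are present independently with probability $p$, the question of asymptotic normality was settled by Ruci\'nski \cite{Ru}: $X_H$ is asymptotically normal if and only if $np^{m(H)}\to\infty$ and $n^2q\to\infty$.

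For $G_{n,d}$, the known results depend on the size of $d$. If $d$ is fixed, cycle counts have Poisson limits; see Bollob\'as \cite{Bo} and Wormald \cite{Wo}. For growing $d$, Kim, Sudakov and Vu \cite{KiSuVu} found the threshold for the appearance of $H$. Normality of the number of triangles follows from McKay, Wormald and Wysocka \cite{McWoWy} for $d=o(n^{1/5})$. It was extended to $d=o(n^{2/7})$ by Z.~Gao and Wormald \cite{GaWo}, who also treated strictly balanced graphs for small $d$, and to $d=\Oh(\sqrt n)$ by P.~Gao \cite{Ga}.

At the other end, McKay \cite{Mc} asked about the distribution of subgraph counts in the dense case. Sah and Sawhney \cite{SaSa} answered this by proving a central limit theorem for $n/\log n\leq d\leq n/2$ and every connected $H$ other than a star. Their proof builds on the complex-analytic enumeration of dense regular graphs. To the best of our knowledge, the intermediate range has remained open, even for triangles.

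In this paper, we assume only that
\begin{equation}\label{range}
d\to\infty\qquad\text{and}\qquad n-d\to\infty.
\end{equation}
In view of the Poisson limits above, applied to the graph or to its complement, this assumption cannot be dropped.

We need some more notation. Graphs have no isolated vertices unless stated otherwise. A {\it core} is a non-empty graph of minimum degree at least two. We write $C_k$ and $P_k$ for the cycle and the path on $k$ vertices, and $N(F,H)$ for the number of copies of $F$ in $H$. Finally,
\begin{equation}\label{VH}
V_H:=\sum_{F}N(F,H)^2\,\aut(F)\,\frac{q^{e_F}}{n^{v_F}p^{e_F}}+6N(P_4,H)^2\frac{q^3}{n^5p^3},
\end{equation}
where the sum is over the isomorphism types of connected cores.

\begin{thm}\label{main}
Assume (\ref{range}), and let $H$ be a fixed graph that contains $C_3$ or $P_4$. In $G_{n,d}$, we have
\[
\frac{X_H-\E(X_H)}{\sqrt{\Var(X_H)}}\stackrel{d}{\longrightarrow}N(0,1)
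\]
if and only if $np^{m(H)}\to\infty$. In this case, $\E(X_H)\sim\mu_H$ and $\Var(X_H)\sim\mu_H^2V_H$.
\end{thm}

The graphs not covered by this statement are the disjoint unions of stars. They are treated in Section~\ref{ext}, so that the classification is complete.

For example, the number of triangles is asymptotically normal with variance $\sim(npq)^3/6$ throughout (\ref{range}). For longer cycles, the theorem shows a phase change. If $k\geq6$ and $p\leq1/2$, then
\[
\Var(X_{C_k})\sim\frac{(dq)^k}{2k}+\frac{3q^3d^{2k-3}}{2n^2}.
\]
Thus the variance has the order of the mean up to $d=n^{2/(k-3)}$. Beyond this point it is of larger order and is caused by the triangles of $G_{n,d}$, but the limit law stays normal.

Like Fuchs and Yu \cite{FuYu}, whose terminology we borrow, we use the method of moments. Our argument resembles in outline the one that they used for the size of graph tries, and which builds on Hubalek et al.\ \cite{Hu}. There, the central moments of all orders satisfy one recurrence, whose toll term consists of moments of lower order. An asymptotic transfer shows that the toll term determines the answer, and the Gaussian moments then appear by induction.

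A regular graph has no subtrees to recurse on, and we obtain the recurrence from a {\it switching} of two edges. Its unknowns are the mixed central moments $a(S)$ of the edge indicators, indexed by graphs $S$. It has the form
\[
a(S)=-\sum_{e'}a(S-e-e')-\frac1n\,a(S^*)+\text{error},
\]
where $e$ is an edge of $S$, the sum is over the edges $e'$ adjacent to $e$, and $S^*$ has two more edges than $S$. The sum is the toll term. The main difficulty is that moments of {\it higher} order occur too, and that for dense graphs the trivial bound for $a(S^*)/n$ is as large as the trivial bound for $a(S)$.

Several ingredients come from earlier work. The expansion of $X_H$ into centered subgraph counts is due to Janson \cite{Ja}. Sah and Sawhney \cite{SaSa} applied it to dense regular graphs. The elimination of vertices of degree one and the analysis of overlapping copies in Sections~\ref{cores} and~\ref{general} adapt their arguments. Upper bounds for the moments $a(S)$ were also used by Sarid \cite{Sa} to study the spectral gap, and switchings serve as a form of integration by parts in \cite{BaHuKnYa,He}. What we add is a transfer result that gives the limit of every $a(S)$ under (\ref{range}) alone and uses no enumeration formula.

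The recurrence and the transfer are in Section~\ref{pre}. In Section~\ref{cores}, we derive the joint limit law of the centered counts of cores, and in Section~\ref{general}, we prove Theorem~\ref{main}. Section~\ref{ext} treats unions of stars, eigenvalues and spanning trees. Section~\ref{con} lists some questions that remain.

\section{Preliminaries}\label{pre}

From now on, (\ref{range}) is assumed and $n$ is large. We identify a graph with its edge set and discard vertices that become isolated. Implied constants may depend on fixed graphs and exponents, but not on $n$ or $d$. The symbol $\const$ stands for a non-random quantity, which may depend on $n$ and $d$. We write $o_2(\epsilon_n)$ for a random variable whose $L^2$-norm is $o(\epsilon_n)$.

\paragraph{Centered Edge Indicators.} Set
\[
D:=npq,\qquad \delta:=\frac1{\sqrt D},\qquad s:=\sqrt{\frac{q}{np}},\qquad \eta:=\frac{q-p}{\sqrt D}.
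\]
Then $\delta\to0$, and we have $s\leq\delta$, $|\eta|\leq\delta$ and $1/n\leq\delta^2$. For a pair $e$ of vertices, let $A_e$ be the indicator that $e$ is an edge of $G_{n,d}$, and put
\[
z_e:=\sqrt{\frac{n}{pq}}\,(A_e-p),\qquad z_S:=\prod_{e\in S}z_e.
\]
Since the graph is regular and $A_e^2=A_e$,
\begin{equation}\label{basic}
\sum_{w\neq u}z_{uw}=0\qquad\text{and}\qquad z_e^2=n(1+\eta z_e).
\end{equation}

It follows that $z_e^m=n^{m-1}(\alpha_m+\beta_mz_e)$, where $\alpha_1=0$, $\beta_1=1$, $\alpha_{m+1}=\beta_m$ and $\beta_{m+1}=\eta\beta_m+\alpha_m/n$. In particular, $\alpha_2=1$, and for $m\geq2$ we have $\alpha_m=\Oh(\delta^{m-2})$ and $\beta_m=\Oh(\delta^{m-1})$.

Now let $U$ be a graph whose edges have multiplicities $m_e\geq1$. Let $S$ be the set of edges with $m_e=1$, and put $e_+:=\sum_e\max(m_e-2,0)$. Multiplying out gives
\begin{equation}\label{powers}
\prod_{e\in U}z_e^{m_e}=n^{\sum_e(m_e-1)}\sum_{T\subseteq U\setminus S}c_T\,z_{S\cup T},\qquad c_T=\Oh\big(\delta^{e_++e_T}\big),
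\end{equation}
where $c_\emptyset=1$ if $e_+=0$.

\paragraph{Recurrences for Moments.} For a graph $S$, let $Z_S$ be the average of $z_{\phi(S)}$ over all injections $\phi$ of the vertex set of $S$ into $[n]$, with $Z_\emptyset:=1$. Set
\[
a(S):=\E(Z_S)\qquad\text{and}\qquad M_k:=\max_{e_S=k}|a(S)|,
\]
with $M_{-1}:=0$. By symmetry, $a(S)=\E(z_{\phi(S)})$ for each single $\phi$.

Our first recurrence removes a {\it leaf}, that is, a vertex of degree one.

\begin{lmm}\label{leaf}
Let $v$ be a leaf of $S$ with neighbor $u$, and let $R:=S-uv$. Then
\begin{equation}\label{leaf-rec}
Z_S=-\frac{n}{n-v_S+1}\Bigg(\sum_{w:\,uw\in R}\big(Z_{R-uw}+\eta Z_R\big)+\frac1n\sum_{w:\,uw\notin R}Z_{R+uw}\Bigg),
\end{equation}
where $w$ runs over the vertices of $S$ other than $u$ and $v$.
\end{lmm}

\begin{proof}
Fix the images of all vertices except $v$. There are $n-v_S+1$ possible images for $v$. By the first identity in (\ref{basic}), the sum of $z_{uv}$ over these images is $-\sum_wz_{uw}$. Multiply by $z_R$, apply the second identity in (\ref{basic}) whenever $uw\in R$, and average over the fixed images.
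\end{proof}

The second recurrence applies to every graph. Choose an edge $uv$ of $S$, let $R:=S-uv$, and define the {\it toll term}
\[
b(S):=-\sum_{e'\in R,\ e'\text{ adjacent to }uv}a(R-e').
\]
Let $S^*$ be obtained from $S$ by replacing $uv$ with a path $u,x,y,v$ through two new vertices.

\begin{lmm}\label{switch}
If $e_S=k\geq1$, then
\begin{equation}\label{main-rec}
a(S)=b(S)-\frac{a(S^*)}n+\Oh\left(\frac{M_{k-2}}n+\delta M_{k-1}+\delta^2M_k+\frac{\delta M_{k+1}}n+\frac{M_{k+2}}{n^2}\right).
\end{equation}
\end{lmm}

\begin{proof}
Place $S$, $x$ and $y$ inside $[n]$, and number the pairs $uv,xy,ux,vy$ by $1,2,3,4$. Consider the $d$-regular graphs that contain the first two pairs and avoid the last two. Exchanging the first two pairs for the last two is a bijection onto the $d$-regular graphs with the opposite property, and it does not change $z_R$. Hence
\[
\E\big(z_RA_1A_2(1-A_3)(1-A_4)\big)=\E\big(z_R(1-A_1)(1-A_2)A_3A_4\big).
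\]

We have $A_e=p(1+sz_e)$ and $1-A_e=q(1-tz_e)$, where $t:=\sqrt{p/(nq)}$. Note that $st=1/n$ and $s-t=\eta$. In the difference of the two sides, a monomial with $i$ factors from $z_1,z_2$ and $j$ factors from $z_3,z_4$ has the coefficient $p^2q^2(s^i(-t)^j-(-t)^is^j)$. Dividing by $p^2q^2(s+t)$, we obtain the exact identity
\[
\E\left(z_R\Big(z_1+z_2-z_3-z_4+\eta(z_1z_2-z_3z_4)+\frac{(z_1+z_2)z_3z_4-z_1z_2(z_3+z_4)}{n}\Big)\right)=0.
\]

The monomial $z_1$ gives $a(S)$, and $z_2z_3z_4/n$ gives $a(S^*)/n$. In each of the other monomials, $x$ or $y$ is a leaf, so that Lemma~\ref{leaf} applies. For the linear ones, it yields
\[
\E\big(z_R(z_3+z_4-z_2)\big)=b(S)+\Oh\left(\frac{M_{k-2}}n+\delta M_{k-1}+\frac{M_k}n\right).
\]
It also shows that $a(T)=\Oh(M_{j-2}+\delta M_{j-1}+M_j/n)$ for every graph $T$ with $j$ edges that has a leaf. We use this with $j=k+1$ for the quadratic monomials and with $j=k+2$ for the three remaining cubic ones. Since $|\eta|\leq\delta$ and $1/n\leq\delta^2$, the claim follows.
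\end{proof}

\paragraph{Asymptotic Transfer.} The following result says that only the toll term in (\ref{main-rec}) matters.

\begin{pro}\label{transfer}
For every fixed non-empty graph $S$, we have
\[
a(S)=\Oh(1)\qquad\text{and}\qquad a(S)=b(S)+\Oh(\delta).
\]
\end{pro}

Because (\ref{main-rec}) involves moments of higher order, we first need a rough estimate for them.

\begin{lmm}\label{rough}
For every fixed $k$, we have $M_k=\Oh(D^{k/2})$. Moreover, for every $r\geq0$ there is a $k_r$ such that $M_k=\Oh(n^{k/2-r})$ for every fixed $k\geq k_r$.
\end{lmm}

\begin{proof}
We begin with the first claim. It is trivial for $1/3\leq p\leq2/3$. Taking the complement of $G_{n,d}$ exchanges $p$ with $q$ and $z_e$ with $-z_e$, so we may assume that $p\leq1/3$.

Let $T$ be a fixed graph in $[n]$ and let $uv\notin T$. In a $d$-regular graph containing $T+uv$, choose an ordered edge $xy$ such that $x$ and $y$ are not vertices of $T+uv$ and such that $ux$ and $vy$ are non-edges. There are at least $nd-2d^2-\Oh(d)\geq nd/4$ choices. Switching as above gives a $d$-regular graph containing $T$, and each such graph arises at most $d^2$ times. Therefore
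\[
\Prob(T+uv\subseteq G_{n,d})\leq4p\,\Prob(T\subseteq G_{n,d}).
\]
Thus $\E\prod_{e\in S}(A_e+p)\leq(5p)^{e_S}$, which proves the first claim.

If $D\leq n^{9/10}$, the second claim follows from the first. By splitting into two subsequences, we may therefore assume that $D>n^{9/10}$. Put $\chi_e:=z_e/\sqrt n$, so that $|\chi_e|\leq(pq)^{-1/2}\leq n^{1/20}$. We proceed in three steps.

\vspace*{0.2cm}\noindent Step 1: {\it Common neighbors.} Let $c(u,v)$ be the number of common neighbors of $u$ and $v$. We compare $c(u,v)$ with $c(u,v')$ by resampling two neighborhoods, a device used by Cook \cite{Co} for digraphs.

Let $u,v,v'$ be distinct. Condition on all pairs except those joining $\{v,v'\}$ to the other vertices, and on the number of neighbors that each other vertex has in $\{v,v'\}$. Let $Q$ be the set of vertices for which this number is one. Then the neighbors of $v$ in $Q$ form a uniformly random subset of size $|Q|/2$. Hence $c(u,v)-c(u,v')$ differs by at most one from twice a centered hypergeometric variable with sample size at most $n$.

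By Hoeffding's inequality \cite{Ho}, such a variable exceeds $n^{3/5}$ in absolute value with probability at most $2\exp(-2n^{1/5})$. The average of $c(u,v')$ over $v'\neq u$ is $d(d-1)/(n-1)=np^2+\Oh(1)$. Consequently, outside an event of probability $\Oh(\exp(-n^{1/5}))$, all $u\neq v$ satisfy
\begin{equation}\label{codeg}
\sum_{w\neq u,v}\chi_{uw}\chi_{wv}=\frac{c(u,v)-np^2+\Oh(1)}{pq}=\Oh(n^{7/10}).
\end{equation}

\noindent Step 2: {\it Long paths.} Let $e_S=k$, and let $S^{(j)}$ be obtained from $S$ by replacing the edge $uv$ with a path
\[
u=u_0,\ w_1,\ u_1,\ w_2,\ \ldots,\ w_j,\ u_j,\ v
\]
whose inner vertices are new. Fix the images of all vertices except $w_1,\ldots,w_j$. For each of the $n-\Oh(1)$ unused vertices $w$, put $h_i(w):=\chi_{u_{i-1}w}\chi_{wu_i}$.

By inclusion-exclusion, the sum of $\prod_ih_i(w_i)$ over distinct $w_1,\ldots,w_j$ is a fixed linear combination of products $\prod_I\sum_w\prod_{i\in I}h_i(w)$, where $I$ runs over the blocks of a partition of $[j]$. If (\ref{codeg}) holds, a block with $|I|=1$ contributes $\Oh(n^{7/10})$. A larger block contributes at most $n^{1+|I|/10}\leq n^{7|I|/10}$. So the average over $w_1,\ldots,w_j$ is $\Oh(n^{-3j/10})$.

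The other $k$ edges contribute at most $n^{k/20}$, and the exceptional event is negligible. Thus
\begin{equation}\label{long}
n^{-k/2-j}a(S^{(j)})=\Oh\big(n^{k/20-3j/10}\big).
\end{equation}

\noindent Step 3: {\it Induction on $r$.} Dividing (\ref{main-rec}) by $n^{k/2}$ gives
\begin{equation}\label{flip}
n^{-k/2}a(S)=-n^{-(k+2)/2}a(S^*)+\Oh\Big(\delta^2\max_{|i-k|\leq2}n^{-i/2}M_i\Big).
\end{equation}
The second claim holds for $r=0$ by the first one. Assume that it holds for some $r$, and let $e_S=k\geq k_r+2$. Apply (\ref{flip}) successively to $S,S^{(1)},\ldots,S^{(j-1)}$, each time at an edge of the growing path. Since $\delta^2<n^{-9/10}$, this and (\ref{long}) give
\[
n^{-k/2}a(S)=\Oh\big(n^{k/20-3j/10}+n^{-r-9/10}\big).
\]
Taking $j$ large but fixed proves the claim for $r+9/10$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transfer}]
Let $\overline M_k:=\max_{i\leq k}M_i$, so that $\overline M_0=1$. By (\ref{main-rec}),
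\[
\overline M_k=\Oh\big(\overline M_{k-1}+\delta^2\overline M_k+\overline M_{k+2}/n\big).
\]
The middle term can be absorbed on the left, because $\delta\to0$. Induction on $k$ then gives $\overline M_k=\Oh(1+\overline M_{k+2}/n)$. Iterating this, we have for every fixed $j$
\[
\overline M_k=\Oh\big(1+n^{-j}\overline M_{k+2j}\big).
\]

Now apply Lemma~\ref{rough} with $r=k/2$, and choose $j$ with $2j\geq k_r$. For $i<k_r$, we have $M_i=\Oh(n^{i/2})=\Oh(n^j)$. For $k_r\leq i\leq k+2j$, we have $M_i=\Oh(n^{i/2-k/2})=\Oh(n^j)$. Hence $\overline M_k=\Oh(1)$ for every $k$. Inserting this bound into (\ref{main-rec}) proves the second assertion.
\end{proof}

We can now determine all mixed moments. Let $g(S)$ be $(-1)^{e_S/2}$ times the number of partitions of the edge set of $S$ into pairs of adjacent edges. In particular, $g(\emptyset)=1$, and $g(S)=0$ if $e_S$ is odd.

\begin{cor}\label{wick}
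For every fixed graph $S$, we have $a(S)=g(S)+\Oh(\delta)$. Moreover, $\Prob(T\subseteq G_{n,d})\sim p^{e_T}$ for every fixed graph $T$ in $[n]$.
\end{cor}

\begin{proof}
Distinguishing the partner $e'$ of the edge $uv$ shows that $g(S)=-\sum_{e'}g(R-e')$. So the first claim follows from Proposition~\ref{transfer} by induction on $e_S$. For the second, note that $\Prob(T\subseteq G_{n,d})=p^{e_T}\sum_{S\subseteq T}s^{e_S}a(S)$ and that $s\to0$.
\end{proof}

\section{Subgraph Counts: Cores}\label{cores}

Denote by $\xi(F):=e_F-v_F$ the {\it excess} of a graph $F$. For a core $F$, we have $\xi(F)\geq0$, and we set
\[
W_F:=n^{-\xi(F)/2}Z_F.
\]
We call $F$ {\it admissible} if $n^{v_J}(pq)^{e_J}\to\infty$ for every non-empty $J\subseteq F$. Cycles are always admissible, because $e_J\leq v_J$ for their subgraphs and $D\to\infty$. Let $\nu_F:=g(F)$ if $F$ is a cycle, and $\nu_F:=0$ otherwise.

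\begin{pro}\label{core-clt}
\begin{itemize}
\item[(i)] For every core $F$, we have $\E(W_F^2)=\Oh(1)$.
\item[(ii)] For any finite set of non-isomorphic admissible connected cores $F$, the variables $W_F$ converge jointly, in distribution and with all mixed moments, to independent normal variables with means $\nu_F$ and variances $\aut(F)$.
\end{itemize}
\end{pro}

\begin{proof}
Let $F_1,\ldots,F_r$ be cores, possibly with repetitions. We expand $W_{F_1}\cdots W_{F_r}$ as a sum over $r$-tuples of injections. We group the tuples by their {\it pattern}, that is, by which vertices of different $F_i$ have the same image. There are boundedly many patterns.

Fix a pattern, and let $U$ be the union of the $r$ copies. Let $\ell_x$ and $m_e$ be the numbers of copies that contain the vertex $x$ and the edge $e$. Call $x$ or $e$ {\it single} if this number is one, and let $S$ be the set of single edges. Let $v_1$ be the number of single vertices, and put
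\[
v_+:=\sum_x\max(\ell_x-2,0),\qquad e_+:=\sum_e\max(m_e-2,0).
\]

The pattern is shared by $(1+o(1))n^{v_U}$ tuples, each with weight $(1+o(1))n^{-\sum_i(v_{F_i}+e_{F_i})/2}$. By (\ref{powers}), it contributes
\begin{equation}\label{pattern}
(1+o(1))\,n^{(v_1-e_S-v_++e_+)/2}\sum_{T\subseteq U\setminus S}c_T\,a(S\cup T)
\end{equation}
to $\E(W_{F_1}\cdots W_{F_r})$. Since $a(S\cup T)=\Oh(1)$ and $n\delta^2=1/(pq)$, this is
\begin{equation}\label{pattern-bound}
\Oh\left(n^{(v_1-e_S)/2}\big(n^{v_+}(pq)^{e_+}\big)^{-1/2}\right).
\end{equation}

A single vertex has degree at least two, and all its edges are single. Therefore $v_1\leq e_S$. Equality holds only if all single vertices have degree two and both ends of every single edge are single. For $r=2$, we have $v_+=e_+=0$, and (i) follows.

For (ii), assume that the $F_i$ are connected and admissible. Let $J_i$ consist of those vertices and edges of the $i$-th copy that lie in at least two of the first $i-1$ copies. This is a subgraph of $F_i$, possibly with isolated vertices, and
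\[
n^{v_+}(pq)^{e_+}=\prod_{i=1}^rn^{v_{J_i}}(pq)^{e_{J_i}}.
\]
Each factor equals one if $J_i$ has no vertex and tends to infinity otherwise. So (\ref{pattern-bound}) tends to zero unless $v_+=0$ and $v_1=e_S$.

Consider a pattern with these two properties. No edge joins a single vertex to a non-single one. By connectivity, each copy is therefore of one of two kinds.
\begin{itemize}
\item All its vertices are single. Then it is a cycle that is disjoint from the other copies.
\item Each of its vertices and edges lies in exactly one other copy. Adjacent vertices then lie in the same other copy. By connectivity and symmetry, the two copies coincide.
\end{itemize}
Thus the pattern consists of a partial pairing of $\{1,\ldots,r\}$ in which every unpaired $F_i$ is a cycle, together with an isomorphism for each pair.

For such a pattern, the power of $n$ in (\ref{pattern}) is $n^0$, we have $c_\emptyset=1$, and all other $c_T$ tend to zero. By Corollary~\ref{wick}, the contribution tends to $g(S)$, which is the product of $g(F_i)$ over the unpaired indices. Altogether,
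\[
\E(W_{F_1}\cdots W_{F_r})\longrightarrow\sum_{\text{partial pairings}}\ \prod_{\{i,j\}\text{ paired}}\aut(F_i)\,{\bf 1}_{\{F_i\cong F_j\}}\prod_{i\text{ unpaired}}\nu_{F_i}.
\]
These are the mixed moments of the claimed normal variables. Convergence in distribution follows from the Fr\'echet--Shohat theorem applied to linear combinations; see \cite[Sections 29 and 30]{Bi}.
\end{proof}

\section{Subgraph Counts: General Case}\label{general}

Since $A_e=p(1+sz_e)$, we have the exact expansion
\begin{equation}\label{expand}
X_H=\mu_H\sum_{F\subseteq H}s^{e_F}Z_F,
\end{equation}
where the sum is over all sets of edges of $H$. Put
\[
\sigma_F:=s^{e_F}n^{\xi(F)/2}=\left(\frac{q^{e_F}}{n^{v_F}p^{e_F}}\right)^{1/2}.
\]
If $F$ is a core, its term in (\ref{expand}) is $\sigma_FW_F$.

The other terms are reduced to cores by repeated use of (\ref{leaf-rec}), with an arbitrary choice of the leaf each time. There are two kinds of steps.
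\begin{itemize}
\item A {\it cut} deletes one or two edges and has a coefficient $\Oh(1)$.
\item A {\it fold} replaces $uv$ by $uw$, that is, it identifies the leaf $v$ with $w$. It has the coefficient $-(1+o(1))/n$.
\end{itemize}
Every step lowers the number of vertices. So every sequence of steps ends, after boundedly many of them, in the empty graph or in a core.

\begin{lmm}\label{reduce}
For every graph $F$, the variable $Z_F$ is a constant plus a sum of terms $cW_C$, one for each sequence of steps that ends in a core $C$. Let $f$ be the number of folds in such a sequence, and let $F'\subseteq F$ be the set of edges that are not deleted. Then
\begin{equation}\label{coeff}
e_{F'}\geq3,\qquad f\geq-\xi(F'),\qquad c=\Oh\big(n^{(\xi(F')-f)/2}\big).
\end{equation}
\end{lmm}

\begin{proof}
The core $C$ has the same number of edges as $F'$, and it arises from $F'$ by at most $f$ identifications of two vertices. Hence $e_{F'}\geq3$ and $0\leq\xi(C)\leq\xi(F')+f$. The product of the coefficients along the sequence is $\Oh(n^{-f})$, and $Z_C=n^{\xi(C)/2}W_C$.
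\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Corollary~\ref{wick} gives $\E(X_H)\sim\mu_H$. Note that $np^{m(H)}\to\infty$ holds if and only if
\begin{equation}\label{cond}
n^{v_F}p^{e_F}\to\infty\qquad\text{for all non-empty }F\subseteq H.
\end{equation}

\noindent{\it Sufficiency.} Assume (\ref{cond}). Let $\sigma$ be the maximum of $s^3/n$ and of the $\sigma_F$ over all connected cores $F\subseteq H$. Since $H$ contains $C_3$ or $P_4$, and $\sigma_{C_3}=s^3$, the quantity $V_H$ has the exact order $\sigma^2$.

By (\ref{cond}), $\sigma_F\to0$ for every non-empty $F\subseteq H$. As $\sigma_F$ is multiplicative over components, every disconnected core $F\subseteq H$ satisfies $\sigma_F=o(\sigma)$. By Proposition~\ref{core-clt}-(i), its term in (\ref{expand}) is $o_2(\sigma)$.

Next, let $F\subseteq H$ have a leaf, and consider a term $s^{e_F}cW_C$ provided by Lemma~\ref{reduce}. By Proposition~\ref{core-clt}-(i), its $L^2$-norm is $\Oh(s^{e_F}|c|)$. We distinguish two cases.

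\vspace*{0.2cm}\noindent Case 1: {\it $F'$ contains a cycle.} Deleting leaves from $F'$ as long as possible yields a core $F''\subseteq H$ with $e_{F''}\leq e_{F'}$ and $\xi(F'')\geq\xi(F')$. Hence $\sigma_{F'}\leq\sigma_{F''}=\Oh(\sigma)$. By (\ref{coeff}),
\[
s^{e_F}c=\Oh\big(s^{e_F-e_{F'}}n^{-f/2}\sigma_{F'}\big)=o(\sigma),
\]
because at least one cut or fold was made.

\vspace*{0.2cm}\noindent Case 2: {\it $F'$ is a forest with $i$ components.} Here $\xi(F')=-i$, and (\ref{coeff}) gives
\begin{equation}\label{forest}
s^{e_F}c=\Oh\big(s^{e_F}n^{-(i+f)/2}\big),\qquad e_F\geq e_{F'}\geq3,\qquad f\geq i\geq1.
\end{equation}
This is $o(s^3/n)$ unless $e_F=3$ and $f=i=1$. In that case, $F$ is a tree with three edges that becomes a core by a single fold. Thus $F\cong P_4$ and $C=C_3$. For each copy of $P_4$, there is exactly one such fold, and $c\sim-1/n$.

\vspace*{0.2cm}
Collecting all terms, we obtain
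\begin{equation}\label{final}
\frac{X_H}{\mu_H}=\const+\sum_FN(F,H)\,\sigma_FW_F-N(P_4,H)\frac{s^3}{n}W_{C_3}+o_2(\sigma),
\end{equation}
where the sum is over the isomorphism types of connected cores.

It suffices to show that every subsequence has a further subsequence along which the claims hold. We may therefore assume that all coefficients in (\ref{final}), divided by $\sigma$, converge. We may also assume that either $p\leq1/2$ throughout or $p>1/2$ throughout.

If $p\leq1/2$, all cores in $H$ are admissible by (\ref{cond}). Suppose that $p>1/2$, and let $F\subseteq H$ be a connected core that is not a cycle. A shortest cycle $C$ of $F$ has no chord, so $v_C<v_F$. Since $q/p<1$, it follows that $\sigma_F^2\leq\sigma_C^2/n$, and the term of $F$ is $o_2(\sigma)$. Only cycles remain, and they are admissible.

In both cases, Proposition~\ref{core-clt}-(ii) applies to the remaining terms of (\ref{final}). If $H$ is triangle-free, these terms belong to distinct cores. Otherwise, the term with $N(P_4,H)$ is negligible in (\ref{final}), and so is the corresponding term in (\ref{VH}). Hence $\Var(X_H/\mu_H)\sim V_H$, and the central limit theorem follows.

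\vspace*{0.2cm}\noindent{\it Necessity.} Assume that $n^{v_F}p^{e_F}=\Oh(1)$ along a subsequence, for some non-empty $F\subseteq H$. Write $\E(X_H^2)$ as a sum over pairs of copies of $H$, and use Corollary~\ref{wick}. The vertex-disjoint pairs contribute $(1+o(1))\mu_H^2$. The pairs that meet in a copy of $F$ contribute
\[
\Omega\big(n^{2v_H-v_F}p^{2e_H-e_F}\big)=\Omega(\mu_H^2).
\]
Thus $\Var(X_H)=\Omega(\E(X_H)^2)$. Since $X_H\geq0$, the standardized variable is bounded from below by a constant along the subsequence. It therefore cannot converge to $N(0,1)$.
\end{proof}

\section{Extensions}\label{ext}

Proposition~\ref{core-clt} and Lemma~\ref{reduce} also apply to other statistics of $G_{n,d}$. We give three examples, all under (\ref{range}).

\paragraph{Unions of Stars.} If $H$ is a star or consists of two disjoint edges, then $X_H$ is determined by $n$ and $d$. The next result covers all remaining graphs. We write $K_2$ for a single edge.

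\begin{thm}
Let $H$ be a disjoint union of at least two stars, with $e_H\geq3$. Put $(K,j,\gamma):=(3K_2,3,8)$ if $H$ is a matching, and $(K,j,\gamma):=(P_3\cup K_2,2,2)$ otherwise. Then
\[
\Var(X_H)\sim6\gamma^2N(K,H)^2\frac{\mu_H^2s^6}{n^{2j}}\qquad\text{and}\qquad\frac{X_H-\E(X_H)}{\sqrt{\Var(X_H)}}\stackrel{d}{\longrightarrow}N(0,1).
\]
\end{thm}

\begin{proof}
Only Case 2 of the previous proof occurs. A single star cannot be turned into a core by identifying vertices, so $i\geq2$. If $H$ is a matching, then $i=e_{F'}\geq3$. By (\ref{forest}), a term is therefore $o_2(s^3n^{-j})$ unless $F\cong K$, there is no cut, and $f=j$.

Whichever leaf is chosen, exactly two folds lead from $P_3\cup K_2$ to $P_4$, and exactly four lead from $3K_2$ to $P_3\cup K_2$. So $\gamma$ sequences of $j$ folds lead from $K$ to $C_3$. This gives
\[
\frac{X_H}{\mu_H}=\const+(-1)^j\gamma N(K,H)\frac{s^3}{n^j}W_{C_3}+o_2(s^3n^{-j}),
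\]
and Proposition~\ref{core-clt} completes the proof.
\end{proof}

\paragraph{Eigenvalues.} Let $d=\lambda_1\geq\cdots\geq\lambda_n$ be the adjacency eigenvalues of $G_{n,d}$. Let $B$ be the matrix with zero diagonal and entries $z_{uv}/n$. Its eigenvalues are $0$ and $(\lambda_i+p)/\sqrt D$ for $i\geq2$. Define the Chebyshev polynomials $\Gamma_k$ by $\Gamma_k(y+y^{-1})=y^k+y^{-k}$.

Gaussian limits for polynomial statistics of the spectrum were obtained by Johnson \cite{Jo} for $d=n^{o(1)}$ and by Sah and Sawhney \cite{SaSa} in the dense case. They hold in the whole range (\ref{range}).

\begin{thm}\label{eigen}
The variables $\tr\Gamma_k(B)-\E(\tr\Gamma_k(B))$, $k\geq3$, converge in the sense of finite-dimensional distributions to independent normal variables with mean $0$ and variances $2k$.
\end{thm}

\begin{proof}
Group the closed walks of length $k$ by which of their vertices coincide. Each group determines a connected graph $U$ with edge multiplicities $m_e$. By (\ref{powers}), its contribution to $\tr B^k$ is
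\begin{equation}\label{walk}
(1+o(1))\,n^{-\xi(U)}\sum_{T\subseteq U\setminus S}c_TZ_{S\cup T},
\end{equation}
where the factor $1+o(1)$ is not random.

Since $U$ is connected, $\xi(U)\geq-1$ and $\xi(F')\leq\xi(U)$ for every non-empty $F'\subseteq U$. By Lemma~\ref{reduce} and Proposition~\ref{core-clt}-(i), the standard deviation of $n^{-\xi(U)}Z_{S\cup T}$ is $\Oh(n^{-\xi(U)/2})$ if $\xi(U)\geq0$. If $\xi(U)=-1$, it is $\Oh(1)$, because then $f\geq1$ in (\ref{coeff}).

So only terms with $\xi(U)\leq0$, $T=\emptyset$ and all $m_e\leq2$ have a standard deviation that does not tend to zero. For these, all degrees in $S$ are even. Hence $S$ is either empty, which gives a constant, or the unique cycle of $U$.

In the latter case, the walk goes once around a cycle $C_j$ and traverses each edge of the attached trees twice. The number of such groups is $k/j$ times the number of $j$-tuples of plane trees with $(k-j)/2$ edges in total. This equals $\binom{k}{(k-j)/2}$. Therefore
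\begin{equation}\label{trace}
\tr B^k=\const+\sum_{\substack{3\leq j\leq k\\ k-j\text{ even}}}\binom{k}{(k-j)/2}W_{C_j}+o_2(1).
\end{equation}

The same binomial coefficients occur in the expansion of $x^k$ in terms of the $\Gamma_j(x)$. Moreover, $\tr B$ and $\tr B^2$ are not random. Induction on $k$ thus gives $\tr\Gamma_k(B)=\const+W_{C_k}+o_2(1)$ for $k\geq3$. The claim follows from Proposition~\ref{core-clt}, as $\aut(C_k)=2k$.
\end{proof}

\paragraph{Spanning Trees.} Let $\tau_n$ be the number of spanning trees of $G_{n,d}$. For fixed $d$, its distribution was studied by Greenhill, Kwan and Wind \cite{GrKwWi}.

\begin{cor}\label{trees}
If in addition $d\geq n^{\epsilon}$ for a fixed $\epsilon>0$, then there are numbers $t_n>0$ such that
\[
\left(\frac{np}{q}\right)^{3/2}\left(\frac{\tau_n}{t_n}-1\right)\stackrel{d}{\longrightarrow}N(0,2/3).
\]
\end{cor}

\begin{proof}
By the matrix-tree theorem, $\tau_n=n^{n-2}p^{n-1}\det(I-sB)$. Since $s\leq n^{-\epsilon/2}$, we can fix an even integer $l\geq4$ with $ns^l=o(s^3)$.

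From (\ref{walk}) and Proposition~\ref{transfer}, we have $\E(\tr B^l)=\Oh(n)$. So $s^{-3}\tr(sB)^l\to0$ in probability. In particular, $\|sB\|\leq1/2$ with probability tending to one. On this event,
\[
\Big|\log\det(I-sB)+\sum_{k=1}^{l-1}\frac{s^k}{k}\tr B^k\Big|\leq\tr(sB)^l.
\]
Together with (\ref{trace}), this shows that $s^{-3}(\log\tau_n-\log t_n)+W_{C_3}/3\to0$ in probability for suitable $t_n$. The claim follows because $W_{C_3}$ converges to $N(0,6)$ and $s\to0$.
\end{proof}

\section{Conclusion}\label{con}

We determined, for every fixed graph $H$ and all degrees satisfying (\ref{range}), when the number of copies of $H$ in a random regular graph is asymptotically normal. Apart from the graphs whose count is not random, the criterion is $np^{m(H)}\to\infty$, as in the binomial model. The variance differs from that model: subgraphs with leaves drop out of it, and triangles can dominate it even if $H$ has none.

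The proof combines a recurrence for moments with an asymptotic transfer, and in this resembles \cite{FuYu}. Regularity and uniformity enter only through symmetry, the vanishing row sums in (\ref{basic}), and the invariance under exchanges of edges. It therefore seems natural to try the same approach on regular hypergraphs and on irregular degree sequences. In the latter case, the row sums carry weights and the symmetry between the vertices is lost.

Our argument does not give a local limit theorem, and it does not cover graphs $H$ that grow with $n$. Estimates for $a(S)$ that are uniform in $S$ would be a first step in the second direction. They might also remove the assumption $d\geq n^{\epsilon}$ from Corollary~\ref{trees}.

\begin{thebibliography}{99}
\bibitem{BaHuKnYa} R. Bauerschmidt, J. Huang, A. Knowles, H.-T. Yau (2020). Edge rigidity and universality of random regular graphs of intermediate degree, {\it Geom. Funct. Anal.} {\bf 30}, 693--769.
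\bibitem{Bi} P. Billingsley (1995). {\it Probability and Measure}, 3rd edition, Wiley.
\bibitem{Bo} B. Bollob\'as (1980). A probabilistic proof of an asymptotic formula for the number of labelled regular graphs, {\it European J. Combin.} {\bf 1}, 311--316.
\bibitem{Co} N. A. Cook (2017). Discrepancy properties for random regular digraphs, {\it Random Structures Algorithms} {\bf 50}, 23--58.
\bibitem{FuYu} M. Fuchs, T.-C. Yu (2021). Asymptotic normality for the size of graph tries built from M-ary tree labelings, arXiv preprint.
\bibitem{Ga} P. Gao (2024). Triangles and subgraph probabilities in random regular graphs, {\it Electron. J. Combin.} {\bf 31}.
\bibitem{GaWo} Z. Gao, N. C. Wormald (2008). Distribution of subgraphs of random regular graphs, {\it Random Structures Algorithms} {\bf 32}, 38--48.
\bibitem{GrKwWi} C. Greenhill, M. Kwan, D. Wind (2014). On the number of spanning trees in random regular graphs, {\it Electron. J. Combin.} {\bf 21}.
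\bibitem{He} Y. He (2024). Spectral gap and edge universality of dense random regular graphs, {\it Comm. Math. Phys.} {\bf 405}.
\bibitem{Ho} W. Hoeffding (1963). Probability inequalities for sums of bounded random variables, {\it J. Amer. Statist. Assoc.} {\bf 58}, 13--30.
\bibitem{Hu} F. Hubalek, H.-K. Hwang, W. Lew, H. Mahmoud, H. Prodinger (2002). A multivariate view of random bucket digital search trees, {\it J. Algorithms} {\bf 44}, 121--158.
\bibitem{Ja} S. Janson (1994). Orthogonal decompositions and functional limit theorems for random graph statistics, {\it Mem. Amer. Math. Soc.} {\bf 111}, no.~534.
\bibitem{Jo} T. Johnson (2015). Exchangeable pairs, switchings, and random regular graphs, {\it Electron. J. Combin.} {\bf 22}.
\bibitem{KiSuVu} J. H. Kim, B. Sudakov, V. Vu (2007). Small subgraphs of random regular graphs, {\it Discrete Math.} {\bf 307}, 1961--1967.
\bibitem{Mc} B. D. McKay (2010). Subgraphs of random graphs with specified degrees, {\it Proceedings of the International Congress of Mathematicians}, Vol.~IV, 2489--2501.
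\bibitem{McWoWy} B. D. McKay, N. C. Wormald, B. Wysocka (2004). Short cycles in random regular graphs, {\it Electron. J. Combin.} {\bf 11}.
\bibitem{Ru} A. Ruci\'nski (1988). When are small subgraphs of a random graph normally distributed?, {\it Probab. Theory Related Fields} {\bf 78}, 1--10.
\bibitem{SaSa} A. Sah, M. Sawhney (2023). Subgraph distributions in dense random regular graphs, {\it Compos. Math.} {\bf 159}, 2125--2148.
\bibitem{Sa} A. Sarid (2023). The spectral gap of random regular graphs, {\it Random Structures Algorithms} {\bf 63}.
\bibitem{Wo} N. C. Wormald (1981). The asymptotic distribution of short cycles in random regular graphs, {\it J. Combin. Theory Ser. B} {\bf 31}, 168--182.
\end{thebibliography}

\end{document}
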